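\documentclass[twoside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Invariant measures for SQG beyond equilibria]{Invariant measures for the SQG equation that are not supported on equilibria}
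\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"oldes and Sy constructed an invariant measure on $H^2(\TT)$ for the inviscid Surface Quasi-Geostrophic (SQG) equation by the fluctuation-dissipation method, and asked whether it is carried by equilibria. We add to their stochastic equation a damping that acts only outside an arbitrarily large ball of a Sobolev or Gevrey space. For non-degenerate additive noise, each inviscid limit $\mu$ is then an infinite dimensional invariant measure, and every point of its support generates a global solution that is bounded in this space uniformly in time. If the four lowest modes dominate the noise, then $\mu$ charges a compact invariant set without equilibria, and its support contains travelling waves of all small speeds. In particular, SQG has an infinite dimensional invariant measure on Gevrey functions whose support contains no equilibrium. The proof combines a conserved momentum, defined for functions with non-contractible level curves, with a maximum principle for $\mu$.

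\noindent\textbf{Keywords}: SQG equation, invariant measures, fluctuation-dissipation method, global solutions, travelling waves

\noindent\textbf{MSC}: 35Q35, 35R60, 60H15, 37L40, 35C07
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to invariant measures for the Surface Quasi-Geostrophic (SQG) equation
\begin{equation}\label{sqg}
\theta_t+B(\theta)=0,\qquad B(\theta)=\nabla^\perp\psi\cdot\nabla\theta,\qquad \psi=\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{1/2},
\end{equation}
for zero mean functions on $\TT=(\RR/2\pi\mathbb Z)^2$. We look for a measure that is carried by smooth global solutions and is not concentrated on the equilibria $\{B(\theta)=0\}$. We obtain it as a limit, as $\alpha\to0$, of stationary measures of
\begin{equation}\label{sqgs}
d\theta+B(\theta)\,dt=-\alpha F(\theta)\,dt-\alpha\phi(\theta)L\theta\,dt+\sqrt\alpha\,d\eta,\qquad F(\theta)=\Delta^2\theta-\dv(|\nabla\theta|^2\nabla\theta).
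\end{equation}
Without the term $\phi(\theta)L\theta$, this is the equation of F\"oldes and Sy \cite{FS1}. We first describe this term and the noise.

Fix $s>4$, $\sigma\ge0$, $\gamma\in(0,1)$, and let $X$ be the Hilbert space with norm
\[
\|v\|_X^2=\sum_{k\in\mathbb Z^2}w(|k|)^2|\hat v(k)|^2,\qquad w(r)=(1+r)^se^{\sigma r^\gamma}.
\]
Thus $X=H^s$ if $\sigma=0$, and $X$ is a Gevrey space if $\sigma>0$. Fix any $R>0$ and set
\[
L=w(\Lambda)^2,\qquad \phi(\theta)=f\Big(\frac{\|\theta\|_X^2}{R^2}\Big),\qquad f(r)=\Big(\frac{(2r-1)_+}{1-r}\Big)^2\quad(0\le r<1).
\]
The new term vanishes for $\|\theta\|_X\le R/\sqrt2$, and it keeps the solution in the ball $\cB$ of real zero mean functions with $\|\theta\|_X\le R$. The noise is $\eta=\sum_{j\ge1}a_je_jW_j(t)$. Here the $W_j$ are independent Brownian motions, and $(e_j)$ is a real orthonormal basis of zero mean eigenfunctions of $-\Delta$, with eigenvalues $1=\lambda_1=\dots=\lambda_4<\lambda_5\le\cdots$. We write $A_r=\sum_j\lambda_j^ra_j^2$ and assume throughout that
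\begin{equation}\label{noise}
a_j\ne0\ \text{ for all }j,\qquad \sum_ja_j^2\|e_j\|_X^2<\infty .
\end{equation}

The mathematical study of \eqref{sqg} goes back to Constantin, Majda, and Tabak \cite{CMT}. The equation conserves
\[
\cE(\theta)=\tfrac12\|\Lambda^{-1/2}\theta\|_{L^2}^2,\qquad M_n(\theta)=\int_{\TT}\theta^n\,dx\quad(n\ge2),
\]
but these quantities do not control its regularity. Special non-stationary global smooth solutions on $\RR^2$ were constructed in \cite{CCG,GS,ADPMW,CFMS}.

The fluctuation-dissipation method was introduced for the 2D Euler equation by Kuksin \cite{Kuk}; see also \cite{KS,GSV,Lat}. F\"oldes and Sy \cite[Theorem 1.2]{FS1} used it to construct an infinite dimensional invariant measure for \eqref{sqg} on $H^2$, for which almost every datum generates a unique global solution. In \cite{FS2} they obtained such measures on $H^s$, $s\ge4$, with an arbitrarily slow, but unbounded, bound on the growth of the solutions.

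Smoothness and infinite dimensionality do not guarantee any dynamics, since every function of $x_1$ alone is an equilibrium. For this reason the introduction of \cite{FS1} poses an alternative: either the measure is not supported on equilibria, or it is supported on them for every sufficiently regular noise. To our knowledge, none of the measures in \cite{FS1,FS2} is known to charge non-stationary solutions. We decide this alternative for \eqref{sqgs}, for every $R$.

Our first theorem collects the properties that hold for all noises satisfying \eqref{noise}.

\begin{Thm}\label{thm:A}
For each $\alpha\in(0,1]$, equation \eqref{sqgs} has a stationary measure $\mu_\alpha$ on $\cB$. Every family of such measures has accumulation points as $\alpha\to0$. Let $\mu$ be any of them and let $\Sigma=\supp\mu\subset\cB$.
\begin{enumerate}
\item For every $\theta_0\in\Sigma$, equation \eqref{sqg} has a solution $\rho_t\theta_0\in\Sigma$ defined for all $t\in\RR$. In particular, $\sup_t\|\rho_t\theta_0\|_X\le R$. The solution is unique in $L^\infty_{\rm loc}(\RR;H^1)$.
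\item The maps $\rho_t$ form a group of homeomorphisms of $\Sigma$ and preserve $\mu$.
\item One has $\int(\|\Delta\theta\|_{L^2}^2+\|\nabla\theta\|_{L^4}^4)\,d\mu\le A_0/2$ and
\[
0\le\frac{A_{-1/2}}2-\int\ip{\psi}{F(\theta)}\,d\mu\le\inf_{K\ge1}\Big(\frac{A_0}{2K}+\frac{3w(K)^2A_0^2}{2R^2}\Big).
\]
\item The measure $\mu$ vanishes on every set of finite Hausdorff dimension in $L^2$. In particular, it has no atom at $0$.
\item The laws of $\cE$ and of each vector $(M_2,\dots,M_n)$ under $\mu$ are absolutely continuous.
\end{enumerate}
\end{Thm}

The main result is the following.

\begin{Thm}\label{thm:B}
For every $\kappa\ge1$ there is $\eps>0$, depending only on $\kappa$ and $X$, with the following property. Assume \eqref{noise} and
\begin{equation}\label{dom}
\max_{j\le4}a_j^2\le\kappa\min_{j\le4}a_j^2,\qquad \sum_{j\ge5}a_j^2\le\eps^2\max_{j\le4}a_j^2 .
\end{equation}
Then, for every $R>0$ and every $\mu$ as in Theorem \ref{thm:A}, the following holds.
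\begin{enumerate}
\item There is a compact invariant set $\mathcal K\subset\Sigma$ that contains no equilibrium and satisfies $\mu(\mathcal K)>0$.
\item For every $v$ with $0<|v|\le\eps^2R$, the set $\Sigma$ contains a non-stationary travelling wave $\theta_*$ that moves with velocity $(v,0)$ or $(0,v)$ and satisfies $\|\theta_*\|_{L^2}\ge\eps R$.
\end{enumerate}
\end{Thm}

Any noise satisfying \eqref{noise} fulfils \eqref{dom} after $a_1,\dots,a_4$ are multiplied by a large constant. Restricting $\mu$ to $\mathcal K$ gives a statement about \eqref{sqg} alone.

\begin{Cor}\label{cor:C}
Let $\sigma>0$. Equation \eqref{sqg} has an invariant probability measure $\mu_*$ whose support is compact in $C^\infty(\TT)$, is bounded in $X$, consists of global solutions, and contains no equilibrium. The measure $\mu_*$ vanishes on sets of finite Hausdorff dimension. For every $n$, the law of $(\cE,M_2,\dots,M_n)$ under $\mu_*$ is absolutely continuous.
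\end{Cor}

\begin{proof}
Take $\mu_*=\mu(\cdot\cap\mathcal K)/\mu(\mathcal K)$. The last assertion follows from Proposition \ref{p:ac}, and the others follow from Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

The proof of Theorem \ref{thm:B} has two ingredients. The first is a momentum. The impulse $\int x_1\theta\,dx$ is conserved on the plane and has no meaning on $\TT$. If $\theta$ has a band of non-contractible level curves, however, the jump of $x_1$ can be spread over this band, and the result is a smooth conserved functional $P$.

The second ingredient is a maximum principle. If a first integral $G$ is not increased by the confining term, then $\Sigma$ contains a critical point of $G$ at which the It\^o correction is non-negative. We build $G$ from $\cE$, $M_2$, $M_4$, and $P$ so that all such points are non-stationary travelling waves.

Several ideas come from earlier work. Functionals of this type originate in Arnold's energy-Casimir method \cite{Arn}. Wirosoetisno and Shepherd \cite{WS} and Elgindi \cite{Elg} used higher Casimirs to distinguish the first eigenfunctions on the torus. Casimirs attached to components of level sets are described in \cite{IK}. Closest to our momentum is the preprint \cite{TW}. It constructs travelling waves of the 2D Euler equation near $a\cos x_1+b\cos x_2$ by means of a periodic correction of the coordinate $x_1$ that depends on the vorticity. The gradient of $P$ is a correction of the same kind. Here we need it to be the gradient of a first integral, because this is what gives information on $\mu$.

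We state plainly what is not proved. We do not settle the alternative for the equation of \cite{FS1} without confinement. The functional $P$ is defined only on a set that is open in the uniform norm, and we need the bound in $X$ to localize to this set by conserved quantities. The confinement also replaces the exact energy balance of \cite{FS1} by Theorem \ref{thm:A}(3), whose error tends to zero as $R\to\infty$. We do not know whether \eqref{dom} can be dropped. Some hypothesis on the noise is needed, because forcing only functions of $x_1$ produces measures on equilibria. Finally, we do not know whether $\mu$ itself gives zero mass to the equilibria, or whether $\Sigma$ contains solutions other than equilibria and travelling waves.

\smallskip
\paragraph{\bfseries Organization of the paper.}
Stationary measures for \eqref{sqgs} are constructed in Section \ref{s:sol} and estimated in Section \ref{s:est}. Sections \ref{s:lim} and \ref{s:qual} prove Theorem \ref{thm:A}. The momentum is introduced in Section \ref{s:mom}, and Theorem \ref{thm:B} is proved in Section \ref{s:non}. Appendix \ref{s:app} treats products and compositions in $X$.

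\subsection{General notations}
\begin{itemize}
\item The measure $dx$ on $\TT$ has total mass one. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and scalar product of $L^2$.
\item We set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\{g,h\}=\nabla^\perp g\cdot\nabla h$, so that $B(\theta)=\{\psi,\theta\}$.
\item $V_N=\operatorname{span}(e_1,\dots,e_N)$, and $\Pi_N$ is the orthogonal projection onto $V_N$.
\item $C_0$ is the space of continuous real zero mean functions with the uniform norm.
\item The ball $\cB$ carries the topology of $L^2$. It is compact, and on it this topology agrees with those of $H^4$, $C_0$, and the dual space $X^*$. If $\sigma>0$, it also agrees with that of $C^\infty$. We write $\cB_1$ for the ball with $R=1$.
\end{itemize}

\section{Stationary solutions for the stochastic SQG}\label{s:sol}

In this section we show that the confining term keeps solutions in $\cB$, and we construct stationary solutions. The maps $B,F:\cB\to L^2$ are continuous, and hence have compact range. For $\theta,\theta'\in\cB$,
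\begin{equation}\label{mono}
|\ip{B(\theta)-B(\theta')}{\theta-\theta'}|\le\|\nabla\theta\|_{L^\infty}\|\theta-\theta'\|^2\le CR\|\theta-\theta'\|^2,\qquad \ip{F(\theta)-F(\theta')}{\theta-\theta'}\ge0 .
\end{equation}
The term $\phi(\theta)L\theta$ is monotone as well, since it is the gradient of the convex function
\[
U(\theta)=\frac{R^2}2\int_0^{\|\theta\|_X^2/R^2}f(r)\,dr .
\]
We set $U=\infty$ for $\|\theta\|_X\ge R$. Since $\int_0^1f=\infty$, the function $U$ is lower semicontinuous on $L^2$.

A \emph{solution} of \eqref{sqgs} is an adapted process with paths in $C([0,\infty);\cB)$ such that $\|\theta\|_X<R$ for almost all $(t,\omega)$, $\phi(\theta)L\theta\in L^2(\Omega\times(0,T);L^2)$ for all $T$, and the integrated equation holds in $L^2$. If the law of $\theta(t)$ does not depend on $t$, we call this law a \emph{stationary measure}.

\begin{Thm}\label{t:sol}
For each $\alpha\in(0,1]$, solutions of \eqref{sqgs} are pathwise unique, and there is a stationary measure.
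\end{Thm}

\begin{proof}
Uniqueness follows from \eqref{mono}, the monotonicity of $\phi(\theta)L\theta$, and Gronwall's lemma. Put $\mathcal F=B+\alpha F$ and consider, in the open set $\{\theta\in V_N:\|\theta\|_X<R\}$, the equation
\begin{equation}\label{gal}
d\theta+\big(\Pi_N\mathcal F(\theta)+\alpha\phi(\theta)L\theta\big)dt=\sqrt\alpha\,\Pi_Nd\eta .
\end{equation}
Its generator $\mathcal L_N$ satisfies
\[
\mathcal L_NU\le\|\mathcal F(\theta)\|\,\|\phi L\theta\|-\alpha\|\phi L\theta\|^2+\frac\alpha2(f+2f')\sum_ja_j^2\|e_j\|_X^2,
\]
where $f$ and $f'$ are evaluated at $\|\theta\|_X^2/R^2$. We have $f'\le C(1+f^{3/2})$ and $\|\phi L\theta\|\ge\phi\|\theta\|_X\ge\phi R/\sqrt2$. By Young's inequality,
\[
\mathcal L_NU\le C_\alpha-\frac\alpha2\|\phi L\theta\|^2
\]
with $C_\alpha$ independent of $N$. Both $U$ and $\|\phi L\theta\|$ tend to infinity at the boundary. Hence solutions of \eqref{gal} are global, and the Krylov--Bogoliubov argument gives an invariant measure $\mu^N$ with
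\begin{equation}\label{galb}
\int\|\phi L\theta\|^2d\mu^N\le2C_\alpha/\alpha .
\end{equation}

Along a subsequence, $\mu^N$ converges weakly on $\cB$. By Skorokhod's theorem there are almost surely convergent random variables $\theta_0^N$ with laws $\mu^N$, independent of $\eta$. Let $\theta^N$ be the corresponding solutions of \eqref{gal}, and set
\[
d_N=\sup_{\cB}\|(1-\Pi_N)\mathcal F\|+\sum_{j>N}a_j^2,\qquad\text{so that }d_N\to0 .
\]
For $M>N$ and $v=\theta^M-\theta^N$, the It\^o formula and monotonicity give
\[
d\|v\|^2\le C(\|v\|^2+d_N)\,dt+2\sqrt\alpha\sum_{N<j\le M}a_j\ip v{e_j}\,dW_j .
\]
Since $\|v\|\le2R$, the martingale has quadratic variation at most $Cd_Nt$. By the inequalities of Gronwall and Doob, $\theta^N$ converges in $L^2(\Omega;C([0,T];L^2))$ to an adapted $\cB$-valued process $\theta$. The law of $\theta(t)$ does not depend on $t$, and $\Pi_N\mathcal F(\theta^N)\to\mathcal F(\theta)$.

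By \eqref{galb}, we may assume that $\phi(\theta^N)L\theta^N$ converges weakly in $L^2(\Omega\times(0,T);L^2)$ to some $\Xi$. For $\|y\|_X<R$, convexity gives
\[
U(y)\ge U(\theta^N)+\ip{\phi(\theta^N)L\theta^N}{y-\theta^N}.
\]
Integrate this over any measurable subset of $\Omega\times(0,T)$ and use Fatou's lemma. We obtain $U(y)\ge U(\theta)+\ip\Xi{y-\theta}$ almost everywhere, first for a countable $X$-dense set of $y$, and then for all $\|y\|_X<R$. Thus $\|\theta\|_X<R$ almost everywhere. Taking $y=\theta+\tau e_j$ with $\tau\to0^\pm$ gives $\Xi=\phi(\theta)L\theta$. Therefore $\theta$ is a solution.
\end{proof}

\section{Probabilistic estimates for the stationary measures}\label{s:est}

Our estimates come from a single identity for conserved functionals. We call $G$ a \emph{regular first integral} on $\cB$ if it is of class $C^2$ on a neighbourhood of $\cB$ in $C_0$ and, for $\theta\in\cB$:
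\begin{enumerate}
\item[(i)] its derivative is $v\mapsto\ip{G'(\theta)}v$, where $G'(\theta)$ has zero mean and $\|G'(\theta)\|_X\le C$;
\item[(ii)] its second derivative satisfies $|G''(\theta;v,v)|\le C\|v\|^2$;
\item[(iii)] $\ip{G'(\theta)}{B(\theta)}=0$.
\end{enumerate}
The functionals $\cE$ and $M_n$ are examples, since $X$ is an algebra (Lemma \ref{l:X}). A smooth function of finitely many regular first integrals is again one. By (i) and compactness, $G':\cB\to L^2$ is continuous. By (ii), the function
\[
\Tr G(\theta)=\sum_ja_j^2G''(\theta;e_j,e_j)
\]
is continuous on $\cB$.

\begin{Prop}\label{p:id}
For every stationary measure $\mu_\alpha$ and every regular first integral $G$,
\begin{equation}\label{id}
\int\Big(\frac12\Tr G-\ip{G'}{F}-\phi\,\ip{G'}\theta_X\Big)d\mu_\alpha=0 .
\end{equation}
Moreover,
\begin{equation}\label{bal}
\int\big(\|\Delta\theta\|^2+\|\nabla\theta\|_{L^4}^4+\phi\|\theta\|_X^2\big)d\mu_\alpha=\frac{A_0}2,\qquad \int\phi\,d\mu_\alpha\le\frac{A_0}{R^2},\qquad \int\phi\|\theta\|^2d\mu_\alpha\le\frac{3A_0^2}{2R^2}.
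\end{equation}
\end{Prop}

\begin{proof}
The projection $\Pi_N$ preserves $\cB$. The finite dimensional It\^o formula for $G(\Pi_N\theta(t))$ and stationarity give
\[
\int\Big(\frac\alpha2\sum_{j\le N}a_j^2G''(\Pi_N\theta;e_j,e_j)-\ip{\Pi_NG'(\Pi_N\theta)}{B+\alpha F+\alpha\phi L\theta}\Big)d\mu_\alpha=0 .
\]
Since $\|\phi L\theta\|$ is $\mu_\alpha$-integrable, we may let $N\to\infty$. Using (iii) and dividing by $\alpha$, we get \eqref{id}.

The choice $G=\frac12\|\theta\|^2$ gives the equality in \eqref{bal}. The choice $G=\frac14\|\theta\|^4$ gives
\[
\int\phi\|\theta\|^2\|\theta\|_X^2\,d\mu_\alpha\le\frac32A_0\int\|\theta\|^2d\mu_\alpha\le\frac34A_0^2 .
\]
Both inequalities in \eqref{bal} follow, because $\|\theta\|_X^2\ge R^2/2$ wherever $\phi\ne0$.
\end{proof}

We shall also use the following bound, obtained by separating the frequencies $|k|\le K$ from $|k|>K$:
\begin{equation}\label{split}
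0\le\ip\psi\theta_X\le K^{-1}\|\theta\|_X^2+2w(K)^2\cE(\theta),\qquad K\ge1 .
\end{equation}

\section{Inviscid limit}\label{s:lim}

Since $\cB$ is compact, accumulation points of $(\mu_\alpha)$ exist. From now on $\mu$ is the weak limit along a sequence $\alpha\to0$, and all limits in $\alpha$ are taken along this sequence. As in \cite{FS1}, we pass to the limit in the laws of the trajectories.

\begin{proof}[Proof of Theorem \ref{thm:A}, parts (1)--(3)]
We begin with uniqueness. Let $\theta\in C([-T,T];\cB)$ and $\theta'\in L^\infty(-T,T;H^1)$ solve \eqref{sqg}, with velocities $u$ and $u'$. Then $v=\theta'-\theta$ satisfies
\[
v_t=-u'\cdot\nabla v-(u'-u)\cdot\nabla\theta .
\]
Here $v\in L^\infty H^1$ and $v_t\in L^\infty H^{-1}$, so we may test with $v$. Since $\|u'-u\|=\|v\|$, we obtain
\begin{equation}\label{stab}
\|v(t)\|\le e^{CR|t|}\|v(0)\|,\qquad |t|\le T .
\end{equation}

Let $\theta_\alpha$ be a stationary solution with law $\mu_\alpha$, and put
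\[
r_\alpha(t)=\theta_\alpha(t)-\theta_\alpha(0)+\int_0^tB(\theta_\alpha)\,d\tau .
\]
We have $\|\phi L\theta\|_{X^*}\le R\phi$. Hence \eqref{sqgs} and \eqref{bal} yield $\E\sup_{t\le T}\|r_\alpha(t)\|_{X^*}\le C_T\sqrt\alpha$. Moreover, $\theta_\alpha-r_\alpha$ is Lipschitz in time with values in $X^*$, uniformly in $\alpha$. The laws of $\theta_\alpha$ are therefore tight in $C([0,\infty);\cB)$. Any limit is carried by solutions of \eqref{sqg}, and all its time marginals equal $\mu$.

Let $\cB_+$ be the set of data whose solution exists and stays in $\cB$ for all $t\ge0$. It is closed by the Arzel\`a--Ascoli theorem, and $\rho_t$ is continuous on it by \eqref{stab}. We have shown that $\mu(\cB_+)=1$ and $(\rho_t)_*\mu=\mu$ for $t\ge0$. Thus $\Sigma\subset\cB_+$. Since $\Sigma$ is compact, $\rho_t\Sigma=\supp(\rho_t)_*\mu=\Sigma$. By \eqref{stab} with negative times, $\rho_t$ is injective, and so it is a homeomorphism of $\Sigma$. Setting $\rho_{-t}=\rho_t^{-1}$ proves (1) and (2).

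The first bound in (3) follows from \eqref{bal}. Next, \eqref{id} with $G=\cE$ reads
\[
\frac{A_{-1/2}}2-\int\ip\psi F\,d\mu_\alpha=\int\phi\,\ip\psi\theta_X\,d\mu_\alpha .
\]
We estimate the right hand side by \eqref{split}, \eqref{bal}, and $2\cE\le\|\theta\|^2$, and let $\alpha\to0$.
\end{proof}

The solutions in $\Sigma$ are of class $C^1$ in time with values in $C_0$. By (iii), every regular first integral is constant along them.

\section{Qualitative properties}\label{s:qual}

Here we finish the proof of Theorem \ref{thm:A}. The scheme is that of \cite[Chapter 5]{KS} and \cite{FS1}. The bound in $X$ allows us to work with polynomial Casimirs.

\begin{Lem}\label{l:atom}
One has $\mu(\{0\})=0$.
\end{Lem}

\begin{proof}
For $\tau>0$ take $G=-\tau e^{-\cE/\tau}$. Then $G'=e^{-\cE/\tau}\psi$. Since $\ip\psi{e_j}^2\le2\cE$, we also have $\Tr G\ge e^{-\cE/\tau}(A_{-1/2}-2A_0\cE/\tau)$. From \eqref{id}, \eqref{bal}, \eqref{split}, and $\cE e^{-\cE/\tau}\le\tau$, we get
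\[
\frac{A_{-1/2}}2\int e^{-\cE/\tau}d\mu_\alpha\le\int e^{-\cE/\tau}\Big(\frac{A_0\cE}\tau+\ip\psi F\Big)d\mu_\alpha+\frac{A_0}{2K}+\frac{2w(K)^2A_0\tau}{R^2}.
\]
The integrands are continuous on $\cB$, so the same inequality holds for $\mu$. The integrand on the right is bounded uniformly in $\tau$ and tends to zero pointwise as $\tau\to0$. Thus $A_{-1/2}\,\mu(\{0\})\le A_0/K$ for every $K\ge1$.
\end{proof}

We use the following form of Krylov's estimate.

\begin{Thm}[{\cite[Theorem 2.1]{BKR}}]\label{t:BKR}
Let $\nu$ be a finite non-negative Borel measure on $\RR^n$, and let $\bar m$ be a bounded Borel map from $\RR^n$ to non-negative symmetric matrices. Assume that
\[
\int\operatorname{tr}(\bar m\,D^2\Phi)\,d\nu\le C(\sup|\Phi|+\sup|\nabla\Phi|)
\]
for all non-negative $\Phi\in C_c^\infty(\RR^n)$. Then $(\det\bar m)^{1/n}\nu$ is absolutely continuous.
\end{Thm}

\begin{Prop}\label{p:ac}
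Let $\mathbf G=(G_1,\dots,G_n)$ be regular first integrals, and let $\mathcal N\subset\RR^n$ be a Borel set of Lebesgue measure zero. Then the gradients $G_i'$ are linearly dependent at $\mu$-almost every point of $\{\mathbf G\in\mathcal N\}$.

In particular, the laws of $\cE$ and $(M_2,\dots,M_n)$ under $\mu$ are absolutely continuous. So is the law of $(\cE,M_2,\dots,M_n)$ under the restriction of $\mu$ to $\{B\ne0\}$.
\end{Prop}

\begin{proof}
Set $m_{ik}=\sum_ja_j^2\ip{G_i'}{e_j}\ip{G_k'}{e_j}$. Apply \eqref{id} to $\Phi(\mathbf G)$, use $\int\phi\,d\mu_\alpha\le C$, and let $\alpha\to0$. This gives
\[
\Big|\int\operatorname{tr}\big(m\,D^2\Phi(\mathbf G)\big)d\mu\Big|\le C\sup|\nabla\Phi| .
\]
Theorem \ref{t:BKR} therefore applies to $\nu=\mathbf G_*\mu$ and the conditional expectation $\bar m(y)=\E_\mu(m\mid\mathbf G=y)$. Since $\det^{1/n}$ is concave on non-negative matrices,
\[
\int_{\{\mathbf G\in\mathcal N\}}(\det m)^{1/n}d\mu\le\int_{\mathcal N}(\det\bar m)^{1/n}d\nu=0 .
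\]
All $a_j$ are non-zero, so $\det m=0$ exactly when the gradients are dependent.

If $\theta\ne0$, then $\cE'=\psi\ne0$. Also, the range of $\theta$ is a non-trivial interval, so no non-constant polynomial of $\theta$ is constant on $\TT$. Hence $M_2',\dots,M_n'$ are independent. If $\cE'$ lies in their span, then $\psi$ is a polynomial of $\theta$, and $B(\theta)=0$. Together with Lemma \ref{l:atom}, this gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, parts (4) and (5)]
Part (5) is contained in Proposition \ref{p:ac}. Let $Y\subset L^2$ have Hausdorff dimension less than $n$. The map $\mathbf G=(M_2,\dots,M_{n+1})$ is Lipschitz on $\cB$ for the $L^2$ norm. Thus $\mathbf G(Y\cap\cB)$ is a Lebesgue null subset of $\RR^n$, and $\mu(Y)=0$ by (5).
\end{proof}

\section{A conserved momentum}\label{s:mom}

In this section we construct the first integral that detects motion. For $\theta\in C_0$ write
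\[
\theta=\operatorname{Re}(z_1e^{ix_1}+z_2e^{ix_2})+\theta_\perp,\qquad \theta_\perp=(1-\Pi_4)\theta .
\]
Define the involution $(\iota\theta)(x_1,x_2)=-\theta(x_2,x_1)$. It is an isometry of $L^2$ and $X$, commutes with $\Lambda$, and satisfies $\{\iota g,\iota h\}=\iota\{g,h\}$. Fix $\delta>0$ and introduce the disjoint open subsets of $C_0$
\[
\cO_1=\{\theta:\ |z_1|-|z_2|>\delta+\|\theta_\perp\|_{L^\infty}\},\qquad \cO_2=\iota\cO_1 .
\]
Put $\cO=\cO_1\cup\cO_2$.

Choose $g$ in the Gevrey class $\mathcal G$ of Lemma \ref{l:X} such that $g=0$ on $(-\infty,-\delta]$, $g=1$ on $[\delta,\infty)$, and $g'$ is even. Then $\Gamma(r)=\int_{-\infty}^rg$ vanishes for $r\le-\delta$ and equals $r$ for $r\ge\delta$. For $\xi\in\RR$ set
\[
J(\theta,\xi)=\int_{\{\xi-2\pi<x_1<\xi\}}x_1\theta\,dx-2\pi\int_{\{\xi-\pi<x_1<\xi\}}\Gamma(\theta)\,dx .
\]
Since $\theta$ has zero mean, $J$ is $2\pi$-periodic in $\xi$. We define $P(\theta)=J(\theta,-\arg z_1)$ on $\cO_1$, and $P(\theta)=P(\iota\theta)$ on $\cO_2$.

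\begin{Lem}\label{l:P}
The functional $P$ is of class $C^2$ on $\cO$ and is invariant under translations and $\iota$. It satisfies (i)--(iii) on each compact subset of $\cO\cap\cB_1$. Moreover,
\begin{equation}\label{gen}
\{P'(\theta),\theta\}=\partial_2\theta\ \text{ on }\cO_1\cap\cB_1,\qquad \{P'(\theta),\theta\}=\partial_1\theta\ \text{ on }\cO_2\cap\cB_1 .
\end{equation}
\end{Lem}

\begin{proof}
It suffices to consider $\cO_1$. Translation invariance follows from $\int\theta\,dx=0$. Fix $\theta_0\in\cO_1$ and $\xi=-\arg z_1(\theta_0)$. By the definition of $\cO_1$, there is a small $r>0$ such that every $\theta$ near $\theta_0$ satisfies
\begin{equation}\label{cuts}
\theta>\delta\ \text{ for }|x_1-\xi|\le r,\qquad \theta<-\delta\ \text{ for }|x_1-\xi+\pi|\le r .
\end{equation}
Hence, for $|\xi'-\xi|\le r$,
\[
\partial_{\xi'}J(\theta,\xi')=\frac1{2\pi}\int_0^{2\pi}\Big(\theta(\xi',x_2)-\Gamma(\theta(\xi',x_2))+\Gamma(\theta(\xi'-\pi,x_2))\Big)dx_2=0 .
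\]
So $P(\theta)=J(\theta,\xi)$ near $\theta_0$, with $\xi$ fixed. Therefore $P$ is of class $C^2$. With $D=\{\xi-\pi<x_1<\xi\}$, its second derivative is $-2\pi\int_Dg'(\theta)v^2dx$, which gives (ii).

The gradient $P'(\theta)$ is the zero mean part of the function $p$ on $\TT$ given by
\[
p=\begin{cases}x_1-2\pi g(\theta),&\xi-\pi-r<x_1<\xi+r,\\ x_1,&\xi-2\pi-r<x_1<\xi-\pi+r.\end{cases}
\]
By \eqref{cuts}, the two formulas agree where the two strips overlap on $\TT$. Take a partition of unity of class $\mathcal G$ in $x_1$, subordinate to these strips. Lemma \ref{l:X} then bounds $\|p\|_X$ uniformly for $\theta\in\cB_1$ near $\theta_0$. This proves (i) on compact sets. Since $\{g(\theta),\theta\}=0$ and $\{x_1,\theta\}=\partial_2\theta$, we also obtain \eqref{gen}.

Finally, integration by parts and \eqref{gen} give
\[
\ip{P'(\theta)}{\{\psi,\theta\}}=-\ip\psi{\{P'(\theta),\theta\}}=-\ip\psi{\partial_2\Lambda\psi}=0,
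\]
which is (iii).
\end{proof}

\section{Non-stationary solutions in the support}\label{s:non}

We now prove Theorem \ref{thm:B}. We first establish the maximum principle, and then construct the first integral to which it is applied.

\subsection{A maximum principle}
The test function below is the exponential barrier from the proof of Hopf's lemma.

\begin{Prop}\label{p:max}
Let $G$ be a regular first integral on $\cB$ such that $\ip{G'(\theta)}\theta_X\ge0$ whenever $R^2/2\le\|\theta\|_X^2\le R^2$. Then there is $\theta_*\in\Sigma$ with
\[
G'(\theta_*)=0,\qquad \Tr G(\theta_*)\ge0 .
\]
\end{Prop}

\begin{proof}
Set $q(\theta)=\sum_ja_j^2\ip{G'(\theta)}{e_j}^2$. For $\lambda>0$, the identity \eqref{id} applied to $e^{-\lambda G}$ gives
\[
\int e^{-\lambda G}\big(\lambda q-\Tr G+2\ip{G'}F\big)d\mu_\alpha=-2\int e^{-\lambda G}\phi\,\ip{G'}\theta_X\,d\mu_\alpha\le0 .
\]
The integrand on the left is continuous on $\cB$, so its integral against $\mu$ is also non-positive. Hence there is $\theta_\lambda\in\Sigma$ at which
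\[
0\le\lambda q\le\Tr G-2\ip{G'}F .
\]
Let $\theta_*\in\Sigma$ be a limit point of $\theta_\lambda$ as $\lambda\to\infty$. The right hand side is bounded, so $q(\theta_*)=0$. Since all $a_j$ are non-zero, $G'(\theta_*)=0$. Passing to the limit in the same inequality gives $\Tr G(\theta_*)\ge0$.
\end{proof}

\subsection{Choice of the first integral}
Throughout this subsection we work on $\cB_1$, and the constants $C$ depend only on $X$. Define
\[
\cD=\tfrac12M_2-\cE,\qquad S=2M_2,\qquad Q=\tfrac43M_4-2M_2^2,\qquad \bI=(\cD,S,Q).
\]
We have $\cD'(\theta)=(1-\Lambda^{-1})\theta$. The operator $1-\Lambda^{-1}$ vanishes on $V_4$ and is at least $1-2^{-1/2}>\frac14$ on its orthogonal complement. In particular, $\cD=0$ exactly on $V_4$. A direct computation shows that, on $V_4$,
\begin{equation}\label{SQ}
S=|z_1|^2+|z_2|^2,\qquad Q=|z_1z_2|^2,\qquad \det\frac{\partial(S,Q)}{\partial(|z_1|,|z_2|)}=4|z_1z_2|\big(|z_1|^2-|z_2|^2\big).
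\end{equation}

Put $S_0=1/(6w(1)^2)$. Choose a smooth $\chi_0\ge0$ that is supported in $[S_0/2,2S_0]$ and equals $1$ near $S_0$. Set
\[
Z=Q(S^2-4Q),\qquad W=(S-S_0)^4-\chi_0(S)Z,
\]
and
\[
\cT=\{v\in V_4:\ S_0/2\le S\le2S_0,\ Q=S^2/8\}.
\]
On $V_4$ we have $Z=|z_1z_2|^2(|z_1|^2-|z_2|^2)^2\ge0$. The zeros of $Z$ in $V_4$ are the shear flows and the square cellular flows. The next lemma shows that the second order condition excludes them.

\begin{Lem}\label{l:shell}
Let $v$ be a critical point of $W|_{V_4}$. If $\sum_{j\le4}b_jW''(v;e_j,e_j)\ge0$ for some $b_1,\dots,b_4>0$, then $v\in\cT$.
\end{Lem}

\begin{proof}
All derivatives in this proof are taken within $V_4$. Suppose that $Z(v)=0$. Then $v$ minimizes $\chi_0(S)Z$, so it is a critical point of $(S-S_0)^4$. Hence $v=0$ or $S(v)=S_0$.

At $v=0$ the Hessian of $W$ is negative definite. If $S(v)=S_0$, it equals $-Z''(v)$. The form $Z''(v)$ is non-negative, because $v$ minimizes $Z$. It is not zero: either exactly one of $z_1,z_2$ vanishes or $|z_1|=|z_2|\ne0$, and in each case $Z$ vanishes exactly to second order in a transversal direction. Thus, in all cases, the numbers $W''(v;e_j,e_j)$ are non-positive and not all zero. This contradicts the hypothesis.

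Hence $Z(v)\ne0$. By \eqref{SQ}, the differentials of $S$ and $Q$ are independent at $v$, so $\partial_SW=\partial_QW=0$. If $\chi_0(S)=0$, then $\chi_0'(S)=0$ and $\partial_SW=4(S-S_0)^3\ne0$. Therefore $\chi_0(S)>0$, and $0=\partial_QW=-\chi_0(S)(S^2-8Q)$ gives $v\in\cT$.
\end{proof}

On $\cT$ we have $(|z_1|-|z_2|)^2=S(1-2^{-1/2})>S_0/16$. We take $\delta=\sqrt{S_0}/4$ in Section \ref{s:mom}, so that $\cT\subset\cO$. Since $\bI^{-1}(\bI(\cT))=\cT$, the compact subsets $\bI(\cT)$ and $\bI(\cB_1\setminus\cO)$ of $\RR^3$ are disjoint. Choose $\chi\in C_c^\infty(\RR^3)$ that equals $1$ near $\bI(\cT)$, and whose support lies in $\{S<3S_0\}$ and does not meet $\bI(\cB_1\setminus\cO)$. Define
\[
\widetilde P=\chi(\bI)P\ \text{ on }\cO,\qquad \widetilde P=0\ \text{ outside }\cO .
\]
Near each point of $\cB_1\setminus\cO$ this functional vanishes identically. The set $\cB_1\cap\bI^{-1}(\supp\chi)$ is a compact subset of $\cO$. By Lemma \ref{l:P}, $\widetilde P$ is therefore a regular first integral on $\cB_1$. Our functional is
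\begin{equation}\label{G}
G=\cD+\eps W+c\widetilde P,\qquad 0<|c|\le\eps^2\le1 .
\end{equation}
It is invariant under translations and $\iota$.

\begin{Lem}\label{l:sign}
If $\eps$ is small enough, then $\ip{G'(\theta)}\theta_X\ge0$ for $\frac12\le\|\theta\|_X^2\le1$.
\end{Lem}

\begin{proof}
We always have $\ip{\cD'(\theta)}\theta_X\ge\frac14\|\theta_\perp\|_X^2$. If $S\ge3S_0$, then $G'=\cD'+16\eps(S-S_0)^3\theta$, and the claim follows. If $S\le3S_0$, then $\|\Pi_4\theta\|_X^2\le w(1)^2S/2\le\frac14$. Thus $\|\theta_\perp\|_X^2\ge\frac14$, and $\ip{G'(\theta)}\theta_X\ge\frac1{16}-C\eps$.
\end{proof}

\begin{Lem}\label{l:crit}
Given $\kappa\ge1$, the following holds for all sufficiently small $\eps$, uniformly in $c$ and in the coefficients $(a_j)$ satisfying \eqref{dom}. Let $\theta\in\cB_1$ satisfy $G'(\theta)=0$ and $\Tr G(\theta)\ge0$. Then:
\begin{enumerate}
\item $\|\theta\|^2\ge S_0/8$, and $B(\theta)=c\,\partial_i\theta\ne0$ for some $i\in\{1,2\}$;
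\item every $\theta'\in\cB_1$ with $(\bI,\widetilde P)(\theta')=(\bI,\widetilde P)(\theta)$ is a translate of $\theta$ or of $\iota\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Consider any sequence $\eps_n\to0$, with corresponding $c_n$, $G_n$, $(a_{j,n})$, and $\theta_n$ as in the hypothesis. It suffices to show that (1) and (2) cannot fail for all $n$. We normalize $\max_{j\le4}a_{j,n}^2=1$ and pass freely to subsequences.

\smallskip\noindent\textbf{Step 1: Location of the critical points.}
The equation $G_n'(\theta_n)=0$ gives $\|(1-\Lambda^{-1})\theta_n\|\le C\eps_n$. Hence $\theta_n\to v\in V_4$ in $\cB_1$. Projecting the same equation onto $V_4$ and dividing by $\eps_n$, we get $\|\Pi_4W'(\theta_n)\|\le C\eps_n$. Thus $v$ is a critical point of $W|_{V_4}$.

Since $\cD''(\theta;e_j,e_j)=0$ for $j\le4$, conditions (ii) and \eqref{dom} give
\[
0\le\Tr G_n(\theta_n)\le\eps_n\sum_{j\le4}a_{j,n}^2W''(\theta_n;e_j,e_j)+C\eps_n^2 .
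\]
We may assume that $a_{j,n}^2\to b_j\ge1/\kappa$ for $j\le4$. Dividing by $\eps_n$ and using Lemma \ref{l:shell}, we find that $v\in\cT$.

\smallskip\noindent\textbf{Step 2: Proof of (1).}
For large $n$ we have $\|\theta_n\|^2\ge S_0/8$, $z_1z_2\ne0$ at $\theta_n$, and $\theta_n\in\cO$. Moreover, $\widetilde P=P$ near $\theta_n$. The function $W'(\theta_n)$ is a polynomial of $\theta_n$, so $\{W'(\theta_n),\theta_n\}=0$. By \eqref{gen},
\[
0=\{G_n'(\theta_n),\theta_n\}=-B(\theta_n)+c_n\partial_i\theta_n
\]
for some $i\in\{1,2\}$. Since $z_i\ne0$, we have $\partial_i\theta_n\ne0$.

\smallskip\noindent\textbf{Step 3: Proof of (2).}
Suppose that (2) fails with some $\theta_n'$. Translations and $\iota$ preserve $\cB_1$, $\bI$, $\widetilde P$, and the critical points of $G_n$. So we may assume that both $\theta_n$ and $\theta_n'$ have real coefficients $z_1\ge z_2\ge0$. Their limits lie in $\cT$ and have the same $S$ and $Q$. By \eqref{SQ}, they are the same point $v'\in\cT$.

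Put $h_n=\theta_n'-\theta_n\ne0$. We have $G_n(\theta_n')=G_n(\theta_n)$ and $G_n'(\theta_n)=0$. Taylor's formula in the convex set $\cB_1$ and (ii) yield
\[
0=\int_0^1(1-t)\,G_n''(\theta_n+th_n;h_n,h_n)\,dt\ge\frac18\|(h_n)_\perp\|^2-C\eps_n\|h_n\|^2 .
\]
Hence $h_n/\|h_n\|$ converges in $L^2$ to a unit vector $h\in\operatorname{span}(\cos x_1,\cos x_2)$. Divide the equalities $S(\theta_n')-S(\theta_n)=0$ and $Q(\theta_n')-Q(\theta_n)=0$ by $\|h_n\|$ and pass to the limit. We obtain
\[
\ip{S'(v')}h=\ip{Q'(v')}h=0 .
\]
This is impossible, because the determinant in \eqref{SQ} does not vanish on $\cT$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\eps\le\sqrt{S_0/8}$ for which Lemmas \ref{l:sign} and \ref{l:crit} hold. Given $0<|v|\le\eps^2R$, take $c=v/R$ in \eqref{G}. Since $B$ is quadratic, $G(\cdot/R)$ is a regular first integral on $\cB$. By Lemma \ref{l:sign}, it satisfies the hypothesis of Proposition \ref{p:max}. Thus there is $\theta_*\in\Sigma$ such that Lemma \ref{l:crit} applies to $\theta_*/R$. We conclude that $\|\theta_*\|\ge\eps R$ and
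\[
B(\theta_*)=v\,\partial_i\theta_*\ne0 .
\]
Therefore $\rho_t\theta_*$ is the translate of $\theta_*$ by $vt$ in the variable $x_i$. This proves (2).

For (1), fix one such $\theta_*$ and set $\mathbf J=(\bI,\widetilde P)(\cdot/R)$. The equilibria form a compact subset of $\cB$. No translate of $\theta_*$ or of $\iota\theta_*$ is an equilibrium. By Lemma \ref{l:crit}(2), the point $\mathbf J(\theta_*)$ therefore lies outside the compact image of the equilibria under $\mathbf J$. Choose a closed ball $D\subset\RR^4$ of positive radius, centred at $\mathbf J(\theta_*)$ and disjoint from this image, and put
\[
\mathcal K=\Sigma\cap\mathbf J^{-1}(D).
\]
This set is compact and contains no equilibrium. It is invariant, because $\mathbf J$ is conserved. It contains a neighbourhood of $\theta_*$ in $\Sigma=\supp\mu$, and so $\mu(\mathcal K)>0$.
\end{proof}

\appendix

\section{Products and compositions in \texorpdfstring{$X$}{X}}\label{s:app}

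Composition estimates in spaces with exponential weights are known; see \cite{BRS}. We include a short proof of the version used above. Recall that a Gevrey class of order $1/\beta>1$ on $\RR$ is an algebra that is closed under taking primitives and contains cut-off functions. The Fourier transforms of its compactly supported elements, and the Fourier coefficients of its periodic elements, are $O(e^{-c|t|^\beta})$ for some $c>0$.

\begin{Lem}\label{l:X}
The space $X$ is an algebra. There is $\beta\in(\gamma,1)$ such that the Gevrey class $\mathcal G$ of order $1/\beta$ has the following properties. Its $2\pi$-periodic elements, viewed as functions of $x_1$, belong to $X$. For each $g\in\mathcal G$, one has $\sup_{\theta\in\cB_1}\|g(\theta)\|_X<\infty$.
\end{Lem}

\begin{proof}
For $|k|\ge|l|$, concavity gives $(|k|+|l|)^\gamma\le|k|^\gamma+\gamma|l|^\gamma$. Hence $w(|k+l|)\le2^sw(|k|)e^{\sigma\gamma|l|^\gamma}$. By Young's inequality,
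\[
\|vv'\|_X\le2^s\big(\|v\|_X\|v'\|_*+\|v'\|_X\|v\|_*\big),\qquad \|v\|_*=\sum_le^{\sigma\gamma|l|^\gamma}|\hat v(l)| .
\]
Let $\vartheta=\max(\gamma,\frac12)$. Then $w(|l|)^\vartheta\ge(1+|l|)^{s/2}e^{\sigma\gamma|l|^\gamma}$. The Cauchy--Schwarz and H\"older inequalities give $\|v\|_*\le C\|v\|_X^\vartheta\|v\|^{1-\vartheta}$. Thus $X$ is an algebra, and
\[
\|v^2\|_X\le C\|v\|_X^{1+\vartheta}\|v\|^{1-\vartheta}.
\]

Put $N(t)=\sup_{\theta\in\cB_1}\|e^{it\theta}\|_X$. The exponential series shows that $N$ is bounded on $[-1,1]$. Since $\|e^{it\theta}\|=1$, the last estimate gives $N(2t)\le CN(t)^{1+\vartheta}$. By iteration,
\[
\log N(t)\le C(1+|t|)^{\beta_0},\qquad \beta_0=\log_2(1+\vartheta)\in[\gamma,1).
\]
Fix $\beta\in(\beta_0,1)$. The claim on periodic functions follows from $\beta>\gamma$. The functions in $\cB_1$ are uniformly bounded, so we may assume that $g$ has compact support. Then
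\[
\|g(\theta)\|_X\le\frac1{2\pi}\int_\RR|\hat g(t)|N(t)\,dt<\infty. \qedhere
\]
\end{proof}

\end{document}
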